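\documentclass{amsart}
\usepackage{amssymb,enumerate}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\UC}{\mathcal{U}_C}
\newcommand{\SUC}{\mathcal{SU}_C}
\newcommand{\git}{/\!/}
\newcommand{\pic}{\operatorname{Pic}}

\begin{document}

\title[Residues and birational geometry of $\mathcal{SU}_C(r)$]
{Residues, point sets and the birational geometry of $\mathcal{SU}_C(r)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $C$ be a smooth projective complex curve of genus $g\geq 2$. Bolognesi and
Brivio proved that the moduli spaces $\mathcal{U}_C(r,0)$ and
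$\mathcal{SU}_C(r)$ of semi-stable vector bundles have birational models that
are fibered in GIT quotients $(\mathbb{P}^{r-1})^{rg}/\!/PGL(r)$, over
$C^{(rg)}$ and $\mathbb{P}^{(r-1)g}$ respectively. We give a short proof of
this theorem from the residue theorem, Riemann--Roch and a comparison of
dimensions. The models are explicit, and $C$ may be hyperelliptic.
\end{abstract}

\maketitle

\section{Introduction}

Let $C$ be a smooth projective connected complex curve of genus $g\geq2$, and
let $r\geq 2$. We write $\UC(r,d)$ for the moduli space of semi-stable bundles
of rank $r$ and degree $d$ on $C$, and $\SUC(r,L)$ for the locus where the
determinant is $L$. We set $\SUC(r)=\SUC(r,\cO_C)$. King and Schofield
\cite{KS} reduced the birational study of the spaces $\UC(r,d)$ to the case
$d=0$. In that case, after work of Anghel in genus two \cite{An} and of Alzati
and Bolognesi in rank two \cite{AB}, Bolognesi and Brivio obtained the following
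description \cite[Thm.~1.1]{BB1}, under the assumption that $C$ is not
hyperelliptic when $g>2$.

\begin{theorem}\label{main}
Let $M=(\PP^{r-1})^{rg}\git PGL(r)$. There are irreducible projective varieties
$X$ and $X_L$, birational to $\UC(r,0)$ and to $\SUC(r)$ respectively, and
surjective morphisms
\[
X\longrightarrow C^{(rg)},\qquad X_L\longrightarrow |L|\cong\PP^{(r-1)g},
\]
whose general fibers are isomorphic to $M$. Here $L$ is a line bundle of degree
$rg$.
\end{theorem}

The proof in \cite{BB1} attaches to a general bundle of degree $rg$ the divisor
where its sections fail to generate it. The resulting map is shown to be
dominant by an induction on the rank, with a further argument for fixed
determinant, and its general fiber is then identified with $M$ birationally. The
later version \cite{BB2} obtains fibers isomorphic to $M$. It passes to a moduli
space of coherent systems, uses the structure theory of these spaces, and
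compares $\alpha$-stability with GIT stability in both directions.

The statement for $\UC(r,0)$ can also be read off from an older theorem of
Tyurin \cite{Ty}, who parametrized general bundles of degree $rg$ by $rg$ points
of $C\times\PP^{r-1}$ modulo $PGL(r)$; see also \cite[\S1.1]{ER} and \cite{Kr}.
As reported in \cite[\S2]{Hu}, stability of the general bundle so constructed is
obtained there by bounding the dimension of families of non-stable bundles.
Hurtubise \cite{Hu} extends this to other degrees by a deformation computation.

We use Tyurin's construction, but assume none of the results just mentioned. We
ask that the $rg$ points of $C\times\PP^{r-1}$ be linearly independent in
$\PP^{rg-1}$, where they are sent by the canonical map and the Segre embedding.
The residue theorem then shows that the associated bundle has only constant
sections. It follows that a destabilizing subbundle comes from a constant
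subspace, which GIT stability forbids, and that an isomorphism between two such
bundles is a constant matrix. This gives an injective morphism from an open
subset of an explicit fibration to the moduli space, and the two have the same
dimension. For $\SUC(r)$ we choose the determinant after the points, and the
same morphism does the work.

Thus we need no coherent systems, no deformation theory, no estimate for
families of non-stable bundles, and no separate proof of dominance. Nothing has
to be proved beforehand about a general point of the moduli space.

Besides the construction, two of our ingredients have antecedents. The
independence condition is the non-vanishing of the Brill--Noether--Tyurin
determinant of Bertola, Norton and Ruzza \cite[\S3]{BNR}; a similar determinant
is used in rank two in \cite[\S2.3]{ER}. Our stability argument combines the
Riemann--Roch estimate that gives semi-stability in \cite[Lemma~5.6]{BB1} with
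the count of points in a subspace that is made for coherent systems in
\cite[\S6]{BB2}. The contribution of this note is to show that these elementary
steps suffice for the whole theorem.

\medskip

\textbf{Description of contents.}
Section \ref{sec:model} lists the standard facts we use and defines $X$. In
Section \ref{sec:bundle} we attach a vector bundle to a point set and study it.
Theorem \ref{main} is deduced in Section \ref{sec:map}. Section \ref{sec:coble}
records the two cases related to the Coble hypersurfaces.

\section{Moduli of vector bundles and of point sets}\label{sec:model}

Put $n=rg$ and $V=\CC^r$, and let $\PP(V)$ be the space of lines in $V$. The
quotient $M=\PP(V)^n\git PGL(V)$ is taken with respect to $\cO(1,\dots,1)$. We
rely on the following standard facts.

\begin{enumerate}[(A)]
\item The varieties $\UC(r,d)$ and $\SUC(r,L)$ are irreducible, of dimensions
$r^2(g-1)+1$ and $(r^2-1)(g-1)$. A family of stable bundles induces a morphism
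from its base to the moduli space, and two stable bundles give the same point
exactly when they are isomorphic. See \cite{Se,DN}.

\item A point $v=(v_1,\dots,v_n)\in\PP(V)^n$ is GIT stable if and only if
\begin{equation}\label{eq:git}
\#\{i : v_i\subset W\}<g\dim W\quad\text{for every subspace }
0\neq W\subsetneq V .
\end{equation}
As $g>1$, this holds for points in general linear position. The stable points
form an open set, whose geometric quotient is open in $M$. The variety $M$ is
irreducible and projective, of dimension $n(r-1)-(r^2-1)$. See
\cite[Ch.~II]{DO} and \cite{MFK}.

\item An injective morphism between irreducible complex varieties of the same
dimension is birational.
\end{enumerate}

The symmetric group $\Sigma_n$ acts on $C^n$ and on $M$ by permuting the points.
We define
\[
\pi\colon X=(C^n\times M)/\Sigma_n\longrightarrow C^n/\Sigma_n=C^{(n)} .
\]
Then $X$ is irreducible and projective, and
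\begin{equation}\label{eq:dim}
\dim X=n+\dim M=r^2(g-1)+1 .
\end{equation}
Let $S\subset C^{(n)}$ be the open set of reduced divisors. Since $\Sigma_n$
acts freely on the $n$-tuples of distinct points, $\pi$ is an \'etale locally
trivial bundle over $S$, with fiber $M$.

\section{The vector bundle of a point set}\label{sec:bundle}

Let $H=H^0(C,K_C)^*$ and let $\kappa\colon C\to\PP(H)$ be the canonical map. We
do not need it to be an embedding. Note that $\dim(H\otimes V)=n$.

\begin{definition}\label{def:good}
A pair $(x,v)\in C^n\times\PP(V)^n$ is \emph{good} if
\begin{enumerate}[(i)]
\item the points $x_1,\dots,x_n$ are distinct;
\item $v$ is GIT stable;
\item the $n$ lines $\kappa(x_i)\otimes v_i\subset H\otimes V$ are linearly
independent.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:open}
The good pairs form a non-empty open subset $Y$ of $C^n\times\PP(V)^n$.
\end{lemma}

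\begin{proof}
The three conditions are open and $C^n\times\PP(V)^n$ is irreducible, so we may
satisfy them one at a time. Only (iii) needs an argument. The lines $\kappa(p)$,
$p\in C$, span $H$. Hence the lines $\kappa(p)\otimes\ell$, with
$\ell\in\PP(V)$, span $H\otimes V$, and some $n$ of them are independent.
\end{proof}

Let $(x,v)$ be good, and let $z_i$ be a local parameter at $x_i$. We define
$E=E_{x,v}$ to be the subsheaf of the constant sheaf $V\otimes\CC(C)$ formed by
the $V$-valued rational functions $f$ that are regular away from the $x_i$ and
satisfy
\begin{equation}\label{eq:polar}
f=\frac{a_i}{z_i}+(\text{regular}),\qquad a_i\in v_i,
\end{equation}
near $x_i$. For a subspace $W\subset V$, let $E_W\subset E$ be the subsheaf of
$W$-valued functions. It contains $W\otimes\cO_C$, and the quotient is supported
at the points $x_i$, with stalks $v_i\cap W$. So $E_W$ is a vector bundle of
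rank $\dim W$, and
\begin{equation}\label{eq:det}
\det E_W\cong\cO_C\Big(\sum_{i\,:\,v_i\subset W}x_i\Big).
\end{equation}
In particular $E=E_V$ has rank $r$, determinant $\cO_C(x_1+\dots+x_n)$ and slope
$g$.

\begin{proposition}\label{prop:key}
Let $(x,v)$ and $(x',v')$ be good pairs. Then:
\begin{enumerate}[\rm(1)]
\item $H^0(E_{x,v})=V$, that is, every global section is constant;
\item $E_{x,v}$ is stable;
\item $E_{x,v}\cong E_{x',v'}$ if and only if the two pairs lie in the same
orbit of $G=\Sigma_n\times PGL(V)$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Let $f$ be a global section, with polar parts as in \eqref{eq:polar}. The
line $\kappa(x_i)$ is generated by the functional
$k_i\colon\omega\mapsto(\omega/dz_i)(x_i)$. For every $\omega\in H^0(K_C)$, the
residue theorem for $f\omega$ gives $\sum_i k_i(\omega)\,a_i=0$. In other words,
\[
\sum_i k_i\otimes a_i=0\quad\text{in } H\otimes V .
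\]
By (iii) all the $a_i$ vanish. So $f$ has no poles, and is constant.

(2) Suppose that $F\subset E$ is a subbundle of rank $s$, with $0<s<r$ and
$\deg F\geq sg$. Riemann--Roch gives $h^0(F)\geq s$, so by (1) the space
$H^0(F)$ contains an $s$-dimensional subspace $W\subset V$. The generic fiber of
$F$ contains $W\otimes\CC(C)$ and has the same dimension, so the two are equal.
Thus $F\subset E_W$, and both have rank $s$. By \eqref{eq:det} and
\eqref{eq:git},
\[
\deg F\leq\deg E_W=\#\{i : v_i\subset W\}<sg,
\]
which is a contradiction.

(3) An isomorphism $E_{x,v}\to E_{x',v'}$ is the restriction of a
$\CC(C)$-linear automorphism $A$ of $V\otimes\CC(C)$. It carries global sections
to global sections, so $A\in GL(V)$ by (1). Hence
$E_{x',v'}=A(E_{x,v})=E_{x,Av}$ as subsheaves of $V\otimes\CC(C)$. Comparing
poles and polar parts, we find that $(x',v')$ is a reordering of $(x,Av)$.
Conversely, a reordering does not change the sheaf, and any $A\in GL(V)$ maps
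$E_{x,v}$ isomorphically onto $E_{x,Av}$.
\end{proof}

\section{The classifying map and the two fibrations}\label{sec:map}

The bundles $E_{x,v}$ form a family over $Y$. Indeed, let
$D_i\subset C\times Y$ be the graph of $x_i$, let $D$ be the sum of these
disjoint divisors, and let $Q_i$ be the vector bundle on $D_i\cong Y$ with fiber
$V/v_i$. The natural map
\[
V\otimes\cO_{C\times Y}(D)\longrightarrow
\bigoplus_i Q_i\otimes\cO_{D_i}(D)
\]
is a surjection between sheaves that are flat over $Y$. Its kernel is therefore
flat over $Y$, and restricts to $E_{x,v}$ on $C\times\{(x,v)\}$.

\begin{proof}[Proof of Theorem \ref{main}]
The open set $Y$ is $G$-invariant. By (B), its image $X^\circ$ in $X$ is open
and is the geometric quotient $Y/G$. By (A) and Proposition \ref{prop:key}, the
family above gives a morphism $Y\to\UC(r,n)$ whose non-empty fibers are the
$G$-orbits. This descends to an injective morphism
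\[
\psi\colon X^\circ\longrightarrow\UC(r,n).
\]
The two sides have the same dimension by \eqref{eq:dim}, so $\psi$ is birational
by (C).

Now pick any good pair $(x,v)$ and put $L=\cO_C(x_1+\dots+x_n)$. As $n>2g-2$, we
have $|L|\cong\PP^{(r-1)g}$. The variety $\pi^{-1}(S\cap|L|)$ is a bundle with
fiber $M$ over a non-empty open subset of $|L|$. Its closure $X_L$ in $X$ is
therefore irreducible, and
\[
\dim X_L=(r-1)g+\dim M=(r^2-1)(g-1).
\]
The open subset $X^\circ\cap X_L$ of $X_L$ is non-empty by the choice of $L$.
By \eqref{eq:det}, $\psi$ maps it into $\SUC(r,L)$, and this map is again
birational by (A) and (C).

Finally, since the Jacobian is a divisible group, $L\cong N^{\otimes r}$ for
some $N\in\pic^g(C)$. Tensoring with $N$ gives $\UC(r,0)\cong\UC(r,n)$ and
$\SUC(r)\cong\SUC(r,L)$. Hence $\pi\colon X\to C^{(n)}$ and its restriction
$X_L\to|L|$ are the required fibrations. In both, the fiber over every reduced
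divisor is isomorphic to $M$.
\end{proof}

The following remarks are not part of the proof. They show that our fibrations
are birationally those of \cite{BB1}.

\begin{remark}
By Proposition \ref{prop:key}(1), the evaluation map of $E_{x,v}$ is the
inclusion $V\otimes\cO_C\subset E_{x,v}$, which degenerates along $\sum x_i$. So
$\pi\circ\psi^{-1}$ is the \emph{fundamental map} of \cite[\S5]{BB1}.
\end{remark}

\begin{remark}
Every $L\in\pic^n(C)$ comes from a good pair, and so can be used above. The
tuples $(L_1,\dots,L_r)\in\pic^g(C)^r$ with product $L$ form an irreducible
variety of dimension $\dim|L|$, which surjects onto each factor. For a general
tuple, each $|L_j|$ thus consists of one non-special divisor $B_j$. The map
sending the tuple to $\sum B_j\in|L|$ has finite fibers, hence is dominant. As
$|L|$ has no base points, $\sum B_j$ is reduced for a general tuple. The
canonical images of the points of $B_j$ span $H$, so (iii) holds if we attach to
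these points the $j$-th coordinate line of $V$. It then also holds for a general
$v$, which is stable.
\end{remark}

\section{The cases of the Coble hypersurfaces}\label{sec:coble}

For $n=6$ the quotient $M$ is classical \cite{DO}. It is the Segre cubic if
$r=2$, and the double cover of $\PP^4$ branched along the Igusa quartic if
$r=3$. Moreover, for a non-hyperelliptic curve of genus $3$, the space $\SUC(2)$
is the Coble quartic in $\PP^7$ \cite{NR}. Theorem \ref{main} therefore gives
back the following statements from \cite{AB,BB1}.

\begin{corollary}
The Coble quartic has a birational model fibered over $\PP^3$ in Segre cubics.
For $g=2$, the space $\SUC(3)$ has a birational model fibered over $\PP^4$ in
double covers of $\PP^4$ branched along the Igusa quartic.
\end{corollary}

The related statement on the Coble--Dolgachev sextic \cite[Thm.~1.2]{BB1}
involves the branch locus of the theta map, and we do not treat it here.

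\end{document}
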